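# The exact complex-saddle region of elliptic relative equilibria, and the stability diagrams of the Robe and (2+2)-body problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhou found algebraic curves that separate real hyperbolic from complex-saddle Floquet spectra, locally and under spectral hypotheses. Hu and Wu then determined the whole diagram of the Lagrange family. We prove that, for every real symmetric $2\times2$ stiffness matrix and every eccentricity, the spectrum is a complex saddle if and only if an explicit polynomial is negative. We also prove a product formula for $\det(M-I)$, where $M$ is the monodromy, and show that this determinant increases strictly with the eccentricity on an explicit convex set of matrices. As a consequence we obtain the complete stability diagram for a continuum of families that includes the Lagrange, Robe and convex (2+2)-body problems.

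## 1. Introduction

Consider the essential variational equation
$$
q''+2Jq'=\frac{Dq}{p},\qquad p=1+e\cos t,\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad D=\operatorname{diag}(c_1,c_2),\tag{1.1}
$$
with $0\le e<1$. A constant rotation brings any real symmetric $D$ to this form. Let $M$ be the monodromy over the period $2\pi$, and write
$$\det(\lambda I-M)=(\lambda^2-\tau_1\lambda+1)(\lambda^2-\tau_2\lambda+1).$$
The spectrum is called:

- CS (complex saddle) if the $\tau_i$ are nonreal;
- HH$^+$ if both exceed $2$, and HH$^-$ if both are below $-2$;
- EE if both lie in $(-2,2)$;
- EH if one lies in $(-2,2)$ and the other outside $[-2,2]$.

Put
$$c=c_1+c_2,\quad d=c_2-c_1,\quad \delta=d^2,\quad \mu=c_1c_2=\tfrac14(c^2-\delta),\quad v=\sqrt{1-e^2},$$
$$F=\delta-6c+9,\qquad G=\delta-3c(c-2),\qquad Y=\delta-9c+18,$$
and
$$R=(\delta-c)Y-3v^2G,\qquad P=R^2-16v^2\mu Y^2.\tag{1.2}$$
Expansion gives
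$$9P=(\delta F+9e^2G)^2+8\delta Y\bigl(F^2-9e^2(c-3)^2\bigr),\qquad P|_{e=0}=\delta F^2(\delta-8c+16).\tag{1.3}$$

### Previous results

Wang and Zhou [WZ] extended a construction of Tschauner [T]. Assuming $d\ne0$ and $|F|>3e|c-3|$, they proved $(\tau_1-\tau_2)^2=\Delta\kappa^2$, where $\Delta=P/(\delta F^2)$ and $\kappa$ is analytic. Their main theorem says that $\Delta=0$ is a local HH–CS boundary at points where $d\Delta\neq0$, $\kappa\ne0$, and the common value of the $\tau_i$ has modulus greater than $2$. It does not determine where these hypotheses hold.

For the Lagrange family, Hu and Wu [HW1] determined the entire diagram, completing the work of Hu, Long and Sun [HLS]. They showed that $\kappa\ne0$ and that the left algebraic arc touches the upper antiperiodic curve exactly once.

For general $D$, Hu and Wu obtained the asymptotics as $e\to1$ [HW3]. They also proved that multipliers other than $1$ are geometrically simple when $e>0$ and $D$ is indefinite, singular, or positive definite and nonscalar [HW2, Theorem B].

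For the Robe problem [ZZ] and the convex (2+2)-body problem [Z], index theory gives two antiperiodic curves and a boundary of the hyperbolic region. To my knowledge, that boundary has not been identified in either problem. Nor has it been determined which parts of the curves of [WZ] are HH–CS boundaries there.

### New results

**Theorem 1.**

(a) *For all real $c_1,c_2$ and all $0\le e<1$, the spectrum is CS if and only if $P<0$.*

(b) *Suppose $c\ge0$, $d\ne0$ and $(F,e(c-3))\ne(0,0)$. Then $(\tau_1-\tau_2)^2=4K^2P$, where $K$ is real analytic and nowhere zero. If $P=0$, then $M$ is not diagonalizable.*

For $e>0$, the last hypothesis in (b) excludes only the Kepler matrices $\operatorname{diag}(3,0)$ and $\operatorname{diag}(0,3)$. Where the hypotheses of [WZ] and [HW2, Theorem B] both hold and $1$ is not a multiplier, the nonvanishing can also be deduced by combining those results. Our proof is different and needs none of these restrictions.

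Next let $H(D,e)=\det(M-I)=(\tau_1-2)(\tau_2-2)$, and consider the convex set
$$\Omega=\{D:\ c_1>0,\ c_2>0,\ (1+c_1)(1+c_2)>4\}.$$
Put $s=(1-v)/(1+v)$, $\sigma=1+s$, and
$$C_n=\begin{pmatrix}n(n+2)&0\\0&n(n-2)\end{pmatrix},\qquad \hat D=\frac12\begin{pmatrix}c&-d\\-d&c\end{pmatrix}.$$

**Theorem 2.** *For $D\in\Omega$ and $0\le e<1$, the recursion*
$$Z_1=\sigma\hat D,\qquad Z_{n+1}=\sigma\hat D+s\,C_n(C_n+Z_n)^{-1}Z_n$$
*is well defined, $H>0$, and*
$$\sqrt H=\frac{4\pi^2\sqrt\mu}{v}\prod_{n\ge1}\frac{\det(C_n+Z_n)}{n^4}.\tag{1.4}$$
*The functions $(1-e^2)H$ and $H$ are strictly increasing in $e$, and $\log H$ is concave in $D$.*

On $\Omega$ we have $c>2$. If $Y=0$ there, then $R=9v^2(c-2)(c-3)\ne0$, since $c=3$ would force $\mu=0$. We can therefore define
$$\chi=\frac{R}{4v\sqrt\mu\,|Y|}\in[-\infty,\infty].$$

**Theorem 3.** *Let $D\in\Omega$ and $0<e<1$. The spectrum is HH$^+$ if $\chi\ge1$ and CS if $|\chi|<1$. If $\chi\le-1$, both $\tau_i$ are real and less than $2$. On $\chi=\pm1$,*
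$$\tau_1=\tau_2=2\pm\sqrt H.$$

Our main application concerns the segments
$$D_\theta=(1-\theta)\operatorname{diag}(3,0)+\theta\alpha I,\qquad \alpha\ge1.$$
They include the three families of [WZ] that have CS spectra:

| Family | $\alpha$ | Parameter of [WZ] |
|---|---|---|
| Robe | $1$ | $\beta_E=-\theta$ |
| Lagrange | $3/2$ | $\beta_L=9\theta(2-\theta)$ |
| convex (2+2) | $9/5$ | $\sqrt{9-\beta_F}=3-6\theta/5$ |

**Theorem 4.** *For each $\alpha\ge1$ there is $e_*\in(0,1)$ with the following properties. Let $0<e<1$. In $0<\theta<1$, the equations $\chi=\pm1$ have unique solutions $\theta_\pm$, and $-1$ is a multiplier at exactly two values $\theta_s,\theta_m$. They satisfy*
$$0<\theta_s<\theta_m\le\theta_-<\theta_+<1,$$
*and $\theta_m=\theta_-$ if and only if $e=e_*$. The spectrum is as follows.*

| Range of $\theta$ | Spectrum |
|---|---|
| $(0,\theta_s)$ | EE |
| $(\theta_s,\theta_m)$ | EH |
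| $(\theta_m,\theta_-)$ | EE if $e<e_*$, and HH$^-$ if $e>e_*$ |
| $(\theta_-,\theta_+)$ | CS |
| $[\theta_+,1)$ | HH$^+$ |

*Thus the HH–CS boundary consists exactly of the curve $\theta_+$ and the part $e>e_*$ of the curve $\theta_-$. The hyperbolic region is $\theta>\theta_-$ for $e\le e_*$ and $\theta>\theta_m$ for $e\ge e_*$. Equation (1.1) is linearly stable exactly on the EE intervals in the table. At $(\theta_-(e_*),e_*)$, the monodromy is a single Jordan block with eigenvalue $-1$.*

The case $\alpha=3/2$ is due to [HW1]. The convex family extends to $\theta=5/4$, and the remaining interval is classified at the end of Section 6.

Finally, [WZ, Theorem 1.3] gives hyperbolicity for all $e$ when $c>2$ and $\delta<\min\{c,28(c-2)^2\}$. We improve this to a condition that is optimal for $2<c\le16/7$.

**Corollary 5.** *Let $c>2$ and $\delta\le c$. Then $M$ is hyperbolic for every $e\in[0,1)$ if and only if $\delta<8(c-2)$.*

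## 2. Preliminaries

Write $\nabla=\partial_t+J$ and $U=D/p-I$. Then (1.1) reads $\nabla^2q=Uq$. Its solution space $V$ carries the $M$-invariant symplectic form
$$\omega(q,\tilde q)=q\cdot\nabla\tilde q-\nabla q\cdot\tilde q.$$
The dot product and $\omega$ are extended bilinearly over $\mathbb C$. At $e=0$ the characteristic exponents solve
$$x^4+(4-c)x^2+\mu=0.\tag{2.1}$$
As a quadratic in $x^2$, this has discriminant $\delta-8c+16$.

Put $z=e^{it}$. In the *circular coordinates* $(a,b)=(q_1+iq_2,\,q_1-iq_2)$, the matrix $D$ becomes $\hat D$ and $J$ becomes $\operatorname{diag}(i,-i)$. The operator $-\partial_t^2-2J\partial_t$ acts on the mode $z^n$ by $C_n$, and $q\cdot\tilde q=\frac12(a\tilde b+b\tilde a)$.

For $|\lambda|=1$, let $A_\lambda$ be the self-adjoint operator $-\nabla^2+U$ on functions with $q(t+2\pi)=\lambda q(t)$. Its kernel is $\ker(M-\lambda I)$.

We use Hill's formula [BT, §3], applied after the periodic rotation $q\mapsto e^{tJ}q$. For $\lambda=\pm1$ it states that
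$$\det(M-\lambda I)=(2\cosh2\pi-2\lambda)^2\,\operatorname{Det}\bigl(A_\lambda(1-\nabla^2)^{-1}\bigr).\tag{2.2}$$
Here Det is the Fredholm determinant, which is the limit of its finite Fourier sections. In particular, if $A_\lambda$ is invertible with Morse index $k$, then $\det(M-\lambda I)$ has sign $(-1)^k$.

## 3. Symmetries and the proof of Theorem 1

Let $\mathcal E$ be the real space of traceless endomorphisms $X$ of $V$ that commute with $M$ and satisfy $\omega(Xq,\tilde q)=\omega(q,X\tilde q)$. It contains
$$B=M+M^{-1}-\tfrac12(\operatorname{tr}M)I.$$
We will show that, under the hypotheses of Theorem 1(b), $\mathcal E$ is a line with an explicit generator.

In the coordinates $(q,\nabla q)$ at time $t$, a traceless $\omega$-self-adjoint endomorphism has the form
$$X=\begin{pmatrix}J\Theta&-fJ\\hJ&-\Theta J\end{pmatrix},\qquad\Theta=\Theta^T,\qquad X^2=(fh-\det\Theta)I.\tag{3.1}$$
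In particular $B^2=\frac14(\tau_1-\tau_2)^2I$.

A function $X(t)$ of this form maps solutions to solutions exactly when
$$\Theta'+J\Theta-\Theta J=hI+fU,\qquad f'=\operatorname{tr}\Theta,\qquad h'=U_{11}\Theta_{22}+U_{22}\Theta_{11}.$$
Set $g=\Theta_{12}$ and $u=f/p$. These equations are equivalent to
$$\Theta=\begin{pmatrix}(f'-g')/2&g\\g&(f'+g')/2\end{pmatrix},\qquad h=\tfrac12f''+f-\tfrac c2u,$$
together with the linear system
$$g''+4g=du,\qquad p(f'''+4f')-c(f'+pu')+dg'=0,\qquad f=pu.\tag{3.2}$$
The endomorphism commutes with $M$ exactly when $X(t)$ is periodic. So $\mathcal E$ is the space of real $2\pi$-periodic solutions $(u,g)$ of (3.2). This system is the differentiated form of the scalar Riccati identities of [WZ].

**Low modes.** Let
$$u=u_0+u_c\cos t+u_s\sin t,\qquad g=\tfrac d4u_0+\tfrac d3(u_c\cos t+u_s\sin t)+g_c\cos2t+g_s\sin2t.$$
Comparing coefficients reduces (3.2) to
$$\begin{gathered}Fu_c=3e(c-3)u_0,\qquad 4dg_c=3e\bigl((c-1)u_c-eu_0\bigr),\\ Fu_s=e(c-3)u_s=0,\qquad 4dg_s=3e(c-1)u_s.\end{gathered}\tag{3.3}$$
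One solution is the Tschauner–Wang–Zhou solution with denominators cleared:
$$u=4d\bigl(F+3e(c-3)\cos t\bigr),\qquad g=\delta F+4\delta e(c-3)\cos t-3e^2G\cos2t.\tag{3.4}$$
Call the corresponding endomorphism $S$, so that $Sq=J\Theta q-fJ\nabla q$. If $d\ne0$ and $(F,e(c-3))\ne(0,0)$, then $S\ne0$ and it spans the solutions of (3.3).

For $e>0$, let $t_*=\pi+i\operatorname{arcosh}(1/e)$. Then $p(t_*)=0$ and $p'(t_*)=iv$. At $t_*$, formula (3.4) gives $f=0$, $f'=4ivdY$, $g=R$ and $g'=4ivcY$. Hence
$$J\Theta(t_*)=\begin{pmatrix}-R&-4ivc_2Y\\-4ivc_1Y&R\end{pmatrix}.\tag{3.5}$$
Evaluating the constant $fh-\det\Theta$ at $t_*$ gives
$$S^2=PI.\tag{3.6}$$
By continuity this also holds at $e=0$.

**Lemma 6.** *If $c\ge0$ and $d\neq0$, every periodic solution of (3.2) has the low-mode form above.*

*Proof.* Denote Fourier coefficients by $u_n,f_n,g_n$. The first equation in (3.2) gives $u_2=0$, and $g_n=du_n/(4-n^2)$ for $n\ne\pm2$.

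Let $u^+=\sum_{n\ge3}u_nz^n$. Because $u_2=0$, the function $pu^+$ has coefficient $f_n$ for $n\ge3$. Its coefficients vanish for $n\le1$. Take the $L^2$ product of the second equation in (3.2) with $u^+$. The mode $n=2$ contributes nothing, since it is absent from both $f'''+4f'$ and $u'$. After division by $-i$ we obtain
$$\sum_{n\ge3}n(n^2-4)|f_n|^2+2c\operatorname{Re}\sum_{n\ge3}nf_n\bar u_n+\delta\sum_{n\ge3}\frac{n|u_n|^2}{n^2-4}=0.$$
The middle sum satisfies
$$\operatorname{Re}\sum_{n\ge3}nf_n\bar u_n=\sum_{n\ge3}n|u_n|^2+e\sum_{n\ge3}(n+\tfrac12)\operatorname{Re}(u_{n+1}\bar u_n)\ge(1-e)\sum_{n\ge3}n|u_n|^2.$$
All three terms are therefore nonnegative, so $u_n=0$ for $n\ge3$. Since $u$ is real, the lemma follows. ∎

**Lemma 7.** *If $B=0$, then $\dim\mathcal E\ge2$.*

*Proof.* The map $x\wedge y\mapsto x\,\omega(y,\cdot)-y\,\omega(x,\cdot)$ identifies $\Lambda^2V$ equivariantly with the self-adjoint endomorphisms. It therefore suffices to find three independent $M$-fixed bivectors, and we may work over $\mathbb C$.

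If $B=0$, the symplectic matrix $M$ satisfies $M^2-\tau M+I=0$ for some $\tau$. So either $M$ is similar to $M_1\oplus M_1$ with $\det M_1=1$, or it is similar to $\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\oplus(\pm I_2)$ with equal signs. Let $x_1,\dots,x_4$ be the corresponding basis. In both cases $x_1\wedge x_2$ and $x_3\wedge x_4$ are fixed. A third fixed bivector is $x_1\wedge x_4+x_3\wedge x_2$ in the first case and $x_1\wedge x_3$ in the second. ∎

**Proof of Theorem 1.** (b) Lemma 6 and (3.3) give $\mathcal E=\mathbb RS$ with $S\ne0$. Thus $B=KS$ with $K$ real analytic, and $K\ne0$ by Lemma 7. Squaring and using (3.6) gives the formula. If $P=0$, then $B$ is a nonzero nilpotent polynomial in $M$, so $M$ is not diagonalizable.

(a) Suppose $P<0$. By (1.3), $\delta Y(F^2-9e^2(c-3)^2)<0$. So $d\ne0$ and $(F,e(c-3))\ne(0,0)$. Also $c>0$, because $c\le0$ would give $Y>0$ and $F\ge3(3-c)$. Part (b) now gives $(\tau_1-\tau_2)^2<0$, so the spectrum is CS.

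Conversely, suppose the spectrum is CS. The four multipliers are distinct, and exactly two of their pairwise products equal $1$. Hence $\dim\mathcal E=1$, and $\mathcal E=\mathbb RB$.

This excludes $d=0$, where $(u,g)=(0,\cos2t)$ and $(0,\sin2t)$ both solve (3.2). It also excludes $F=e(c-3)=0$, where $u_0,u_c,u_s$ are free in (3.3). So $S$ is a nonzero real multiple of $B$. Since $B^2$ is a negative scalar, $P<0$. ∎

## 4. Proof of Theorem 2

We will also show that
$$A_1>0\quad\text{for } D\in\Omega,\ 0\le e<1.\tag{4.1}$$

**Step 1: reduction to a tridiagonal matrix.** Let $\rho=\sqrt s$. The Fourier coefficients of $1/p$ are $v^{-1}(-\rho)^{|n|}$. The section of $A_1$ on the modes $|n|\le N$ is therefore
$$\operatorname{diag}(C_n)+T\otimes\hat D,\qquad T_{mn}=v^{-1}(-\rho)^{|m-n|}.$$
Since $C_0=0$, the zeroth block is $\hat D/v>0$. Taking its Schur complement replaces $T_{mn}$ by
$$v^{-1}\bigl[(-\rho)^{|m-n|}-(-\rho)^{|m|+|n|}\bigr].$$
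This vanishes when $mn<0$, so the matrix splits into two halves. They are equivalent under $n\mapsto-n$, $a\leftrightarrow b$. A splitting of this kind, in another basis, appears in [HW2, §3].

For $m,n\ge1$ the last expression equals $\sigma(LL^T)_{mn}$, where $L$ is lower triangular with $L_{mn}=(-\rho)^{m-n}$. The inverse of $L$ has $1$ on the diagonal, $\rho$ just below it, and zeros elsewhere. Congruence by $L^{-1}\otimes I$ therefore makes the positive half block tridiagonal. Its diagonal blocks are $C_n+sC_{n-1}+\sigma\hat D$, and the block joining $n$ to $n+1$ is $\rho C_n$.

Block Gaussian elimination has pivots $C_n+Z_n$, as long as these are invertible. This follows from the first of the following identities for $2\times2$ matrices:
$$C-C(C+Z)^{-1}C=C(C+Z)^{-1}Z=\frac{(\det C)Z+(\det Z)C}{\det(C+Z)}.\tag{4.2}$$

**Step 2: the first two pivots.** The matrix $C_1=\operatorname{diag}(3,-1)$ is indefinite and $C_2=\operatorname{diag}(8,0)$ is singular, so we compute these steps exactly. Put $\nu=\mu+c-3$, which is positive on $\Omega$, and $\Delta_n=\det(C_n+Z_n)$. Then
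$$\Delta_1=\sigma^2\mu+\sigma c-3\ge\nu>0.$$
The trace of $C_1+Z_1$ is also positive, so $C_1+Z_1>0$. By (4.2),
$$Z_2=\frac{\sigma^2}{\Delta_1}\bigl[(\nu+s\mu)\hat D+s\mu C_1\bigr].$$
The identity $(\nu+s\mu)^2+sc(\nu+s\mu)-3s^2\mu=\nu\Delta_1$ gives
$$\det Z_2=\frac{\sigma^4\mu\nu}{\Delta_1},\qquad (Z_2)_{22}=\frac{\sigma^2\bigl(c\nu+s\mu(c-2)\bigr)}{2\Delta_1}.$$
Since $c>2$, we have $Z_2>0$. With $\Pi=\sigma^2\mu\nu+4c\nu+4s\mu(c-2)$, it follows that
$$\Delta_1\Delta_2=\sigma^2\Pi,\qquad Z_3=\sigma\hat D+\frac{s\sigma^2\mu\nu}{\Pi}\,C_2.$$
So $\Delta_1\Delta_2$ is strictly increasing in $s$. Each of the three terms of $\Pi/(s\sigma^2)$ decreases in $s$. Hence $Z_3$ is positive definite and increasing in $s$ as a quadratic form.

**Step 3: the remaining pivots.** For $n\ge3$ we have $C_n>0$ and
$$Z_{n+1}=\sigma\hat D+s\,(C_n^{-1}+Z_n^{-1})^{-1}.$$
By induction, every $Z_n$ with $n\ge3$ is positive definite and increasing in $s$. Thus $\Delta_n$ is increasing in $s$, and $\Delta_n\ge n^4-4n^2$.

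**Step 4: conclusion.** Every section of $A_1$ is positive definite, with determinant $\mu v^{-2}\prod_{n=1}^N\Delta_n^2$. The corresponding section of $1-\nabla^2$ has determinant $4\prod_{n=1}^N(n^4+4)^2$. Since
$$\prod_{n\ge1}(1+4/n^4)=\frac{\sinh^2\pi}{2\pi^2},$$
formula (2.2) gives (1.4).

The lower bound in Step 3 shows that $H>0$. So the nonnegative operator $A_1$ is invertible, which proves (4.1). Since $s$ increases strictly with $e$, Steps 2 and 3 give the asserted monotonicity.

Finally, the sections are affine in $D$, and $\log\det$ is concave on positive definite matrices. Hence $\log H$ is concave on $\Omega$. For the Lagrange family, this concavity is also used in [HW4, §5.2]. ∎

## 5. A trace formula and the proof of Theorem 3

Let $D\in\Omega$ and $0<e<1$. Following [HW2], we factor the monodromy in complex time. In the disc $|z|<1$, equation (1.1) is singular only at $z=0$ and at $z=-\rho$, which corresponds to $t_*$.

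Transport the complexified solution space to a base point in $(-\rho,0)$. Then $M$ is the product of the two local monodromies $I+N_0$ and $I+N_*$. The order of the factors will not matter. Both commute with $S$, because $S$ is a differential operator with entire periodic coefficients.

**The point $t_*$.** The first-order system for $(q,q')$ has a simple pole with nilpotent residue. Every solution therefore has the form $k_0(t)+k_1(t)\log(t-t_*)$, with $k_0,k_1$ holomorphic and
$$k_1(t_*)=0,\qquad k_1'(t_*)=\frac{Dk_0(t_*)}{iv}.$$
Thus the limit $q(t_*)$ exists, and $N_*q=2\pi ik_1$. Consequently $N_*^2=0$ and
$$\omega(\tilde q,N_*q)=\frac{2\pi}{v}\,\tilde q(t_*)\cdot Dq(t_*).\tag{5.1}$$

**The point $z=0$.** Here $1/p=2z/e-4z^2/e^2+O(z^3)$, and the exponents are $-2,0,0,2$. Let $\phi$ be the holomorphic solution with circular coordinates $z^2(0,1)+O(z^3)$. Put $\psi=S\phi$.

**Lemma 8.** *For every solution $q$,*
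$$N_0q=-\frac{\pi}{9e^4}\bigl[\omega(\psi,q)\phi+\omega(\phi,q)\psi\bigr].$$

*Proof.* By the Frobenius method, for each $x_0=(a_0,b_0)$ there is a solution
$$q=\sum_{n\ge0}x_nz^n+\gamma\,t\phi.$$
The equation at order $z$ gives $x_1=-\frac2eC_1^{-1}\hat Dx_0$. The second component of the equation at order $z^2$ gives
$$-2i\gamma=\frac4{e^2}\bigl[(\hat DC_1^{-1}\hat D+\hat D)x_0\bigr]_2=\frac{l(x_0)}{3e^2},\qquad l(x_0)=2d(c-3)a_0+Gb_0.$$
Hence
$$N_0q=2\pi\gamma\phi=\frac{\pi i}{3e^2}\,l(x_0)\,\phi.$$
These solutions, together with $\phi$, span a three-dimensional space $W$. Letting $z\to0$ shows that $\omega(\phi,\cdot)$ vanishes on $W$, so $W$ is its kernel.

In circular coordinates, $S$ acts by
$$\begin{aligned}(Sq)_a&=-i\bigl[f(a'+ia)-\tfrac12f'a\bigr]-(g+\tfrac i2g')b,\\ (Sq)_b&=\phantom{-}i\bigl[f(b'-ib)-\tfrac12f'b\bigr]-(g-\tfrac i2g')a.\end{aligned}$$
By (3.4), the coefficients of $z^{-2}$ in $f$ and $g$ are $3e^2d(c-3)$ and $-\frac32e^2G$. So $\psi\to3e^2\bigl(G,-2d(c-3)\bigr)$ as $z\to0$. Evaluating $\omega$ in this limit gives
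$$\omega(\psi,q)=-3ie^2\,l(x_0)\qquad(q\in W).$$
This proves the lemma on $W$.

Both sides of the claimed formula commute with $S$, because $S$ is self-adjoint and $S^2=PI$. The formula therefore holds on $W+SW$.

The functional $l$ vanishes identically only for $D=0$, $D=I$ and the Kepler matrices. None of these lies in $\Omega$. So some $q\in W$ has $\omega(\phi,Sq)=\omega(\psi,q)\ne0$, and $W+SW$ is the whole space. ∎

Self-adjointness of $S$ gives $\omega(\phi,\psi)=0$, so $N_0^2=0$. Hence $\operatorname{tr}M-4=\operatorname{tr}(N_0N_*)$. Lemma 8 and (5.1) give
$$\operatorname{tr}M-4=-\frac{4\pi^2}{9e^4v}\,\psi(t_*)\cdot D\phi(t_*).$$
The circular coordinates of $\phi$ are real on $(-\rho,0)$. So in Cartesian coordinates $\phi(t_*)=(\xi,i\eta)$ with $\xi,\eta$ real. Also $\psi(t_*)=J\Theta(t_*)\phi(t_*)$, because $f\nabla\phi\to0$ at $t_*$. Substituting (3.5) yields
$$\operatorname{tr}M-4=\frac{4\pi^2}{9e^4v}\Bigl[R\,(c_1\xi^2+c_2\eta^2)-8v\mu Y\xi\eta\Bigr].\tag{5.2}$$

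**Proof of Theorem 3.** By (1.2), $|\chi|<1$ means $P<0$, and then Theorem 1(a) applies.

Suppose $|\chi|\ge1$. The $\tau_i$ are real by Theorem 1(a). Since $H>0$, the numbers $\tau_1-2$ and $\tau_2-2$ are nonzero and have the same sign. Their sum is (5.2), and
$$|8v\mu Y\xi\eta|\le4v\sqrt\mu\,|Y|\,(c_1\xi^2+c_2\eta^2)\le|R|\,(c_1\xi^2+c_2\eta^2).$$
So their common sign is that of $R$.

If $\chi=\pm1$, then $P=0$. Here $d\ne0$, since $d=0$ gives $P=81c^2(c-2)^2e^4>0$. Theorem 1(b) gives $\tau_1=\tau_2$, and so $(\tau_i-2)^2=H$. ∎

**Proof of Corollary 5.** If $8(c-2)\le\delta\le c$, then $c<4$. So (2.1) has purely imaginary roots, and $M$ is not hyperbolic at $e=0$.

Suppose $\delta<8(c-2)$. Then (2.1) gives hyperbolicity at $e=0$. Also $Y<0$, and $D\in\Omega$ because $\delta<c^2$ and $\delta<(c-2)(c+6)$. The function
$$\frac{R+4v\sqrt\mu\,|Y|}{v^2}=\frac{(c-\delta)|Y|}{v^2}+\frac{4\sqrt\mu\,|Y|}{v}-3G$$
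is strictly decreasing in $v$. It is nonnegative at $v=1$, since $P|_{e=0}\le0$. Thus $\chi>-1$ for every $e>0$, and Theorem 3 gives hyperbolicity. ∎

The next lemma is a special case of [HW2, Theorem B]. We include a short proof.

**Lemma 9.** *If $D\in\Omega$, $d\ne0$ and $0<e<1$, then $\dim\ker(M+I)\le1$.*

*Proof.* Suppose $P\ne0$. Since $B=KS$, the two eigenspaces of $M+M^{-1}$ are those of $S$. They are two-dimensional and invariant under $N_0$ and $N_*$. If $M=-I$ on one of them, then $I+N_0=-(I+N_*)^{-1}$ there. This is impossible because both local monodromies are unipotent.

Suppose $P=0$ and $-1$ is a multiplier. Then all multipliers equal $-1$, and $(M+I)^2=MB\ne0$. Odd-sized Jordan blocks of a symplectic matrix at $-1$ occur in pairs of equal size. So $M$ is a single block of size four. ∎

## 6. Proof of Theorem 4

Put $j=2\alpha-3\ge-1$ and $y=1-\theta$. Along the segment,
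$$c=3+j\theta,\qquad\delta=9y^2,\qquad Y=-9\theta(j+1+y)<0,\qquad F=3\theta(3\theta-6-2j)<0.$$
Strict concavity of $\log(1+c_1)+\log(1+c_2)$ shows that $D_\theta\in\Omega$ for $0<\theta<1$.

**Step 1: the algebraic curves.** Set
$$m=2\sqrt\mu=\sqrt{c^2-9y^2},\qquad r=\frac{y}{j+1+y}\in(0,1],\qquad \ell=\frac{j}{j+1+y}.$$
The identity $3G=cY-(c-3)\delta$ gives
$$\chi=\frac{\Gamma v^2+c-\delta}{2vm},\qquad\Gamma=\frac{3G}{Y}=c+jyr>0.\tag{6.1}$$
We have $\partial_\theta\Gamma=j(1-r)^2$ and $m\,\partial_\theta m=cj+9y$. Using $c+jy=3+j$, we obtain
$$2vm^3\,\partial_\theta\chi=y\bigl[9m^2+9(c-1)(3+j)-v^2Q\bigr],\tag{6.2}$$
where
$$Q=\ell(2-r)m^2+9(3+j)+\ell y(cj+9y).$$
The bracket in (6.2) is positive:

- If $j\ge0$, then $0\le\ell<1$, so $Q\le2m^2+9(3+j)+cj+9$. The bracket is at least $7m^2+9(c-2)(3+j)-cj-9$. This is positive because $c\ge3$ implies $9(c-2)\ge3c$.
- If $j<0$, then $Q\le9(3+j)+j^2rc\le9(3+j)+3$. Since $m^2\ge4\theta$ and $c-2\ge y$, the bracket is at least $36\theta+18y-3>0$.

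Thus $\partial_\theta\chi>0$. As $\theta\to0$ we have $m\to0$, $c-\delta\to-6$ and $\Gamma\to3+j/(j+2)<4$, so $\chi\to-\infty$. As $\theta\to1$ we have $\chi\to(1+v^2)/(2v)$, which is at least $1$ and exceeds $1$ for $e>0$.

Hence $\theta_-(e)$ exists and is unique and continuous for $0\le e<1$. The same holds for $\theta_+(e)$ when $0<e<1$. Theorem 3 gives the last two rows of the table.

The function $c-\delta$ is concave in $\theta$. It is negative at $0$ and positive at $1/2$ and at $1$. So it has a unique zero $\theta_1$ in $(0,1)$, and $\theta_1<1/2$. By (6.1), the expression
$$\Gamma v^2+2mv+c-\delta$$
has the sign of $\theta-\theta_-(e)$, and it increases strictly with $v$. Therefore $\theta_-(e)$ increases strictly with $e$, stays below $\theta_1$, and tends to $\theta_1$ as $e\to1$.

**Step 2: the unique transition.** Let $H_-(e)=H(D_{\theta_-(e)},e)$. By Theorem 3, the common value of the $\tau_i$ at $\theta_-$ is $2-\sqrt{H_-(e)}$. We show that $H_--16$ has exactly one zero, where it passes from negative to positive.

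At $e=0$ and $\theta=\theta_-(0)$, formula (1.3) gives $8c-16=\delta\in(0,9)$. The roots of (2.1) are then $\pm i\beta$ with $\beta^2=(4-c)/2\in(7/16,1)$. So
$$H_-(0)=(2-2\cos2\pi\beta)^2<16.$$

At $\theta_1$ we have $\delta=c>5/2$. The roots of (2.1) are then $\pm\beta_1\pm i\beta_2$, with
$$4\beta_1^2=c-4+\sqrt{c^2-c}>0.43.$$
Hence
$$\sqrt{H(D_{\theta_1},0)}=4\,|\sinh\pi(\beta_1+i\beta_2)|^2\ge4\pi^2\beta_1^2>4.$$
By monotonicity in $e$, we have $H(D_{\theta_1},e)>16$ for every $e$. For the same reason, $H_-(e)\ge H(D_{\theta_-(e)},0)>16$ when $e$ is close to $1$.

Now suppose $H_-(e)\ge16$, and let $e'>e$. Since $\theta_-(e)<\theta_-(e')<\theta_1$, log-concavity gives $H(D_{\theta_-(e')},e)>16$. Monotonicity in the eccentricity then gives $H_-(e')>16$.

So there is a unique $e_*\in(0,1)$ with $H_-(e_*)=16$. At $\theta_-$, the common value of the $\tau_i$ lies in $(-2,2)$ for $e<e_*$, equals $-2$ at $e_*$, and is below $-2$ for $e>e_*$.

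**Step 3: the antiperiodic curves.** This step follows the index method of [HLS]. Fix $0<e<1$.

At $\theta=0$, equation (1.1) is the Kepler variational equation, all of whose multipliers equal $1$ for every eccentricity [HLS, §3]. So $A_{-1}$ is invertible there, and its Morse index does not depend on $e$. At $e=0$, the blocks $C_n+\hat D$ with $n\in\mathbb Z+\frac12$ have positive trace and determinant $n^2(n^2-1)$. The index is therefore $2$.

Choose $\theta_0\in(\theta_-,1)$, where $M$ is hyperbolic. The lowest eigenvalue of $A_\lambda(\theta_0)$ is continuous in $\lambda$ and never vanishes. It is positive at $\lambda=1$ by (4.1). Hence $A_{-1}(\theta_0)>0$.

Since $A_{-1}$ is affine in $\theta$, it is congruent to $I-(\theta_0-\theta)\mathcal C$ for a fixed compact self-adjoint operator $\mathcal C$. Its index at $\theta<\theta_0$ is thus the sum of its nullities over $(\theta,\theta_0)$. By Lemma 9 there are exactly two degenerate values $\theta_s<\theta_m$. They lie in $(0,\theta_-]$, because $M$ is hyperbolic on $(\theta_-,1)$.

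The index is $2,1,0$ on the three successive open intervals. By (2.2), the product $(\tau_1+2)(\tau_2+2)=\det(M+I)$ has signs $+,-,+$ there.

On $(0,\theta_-)$, Theorems 1 and 3 let us label the roots continuously so that $\tau_1<\tau_2<2$. Then:

- On $(0,\theta_s)$ neither equals $-2$, and both tend to $2$ as $\theta\to0$. The spectrum is EE.
- On $(\theta_s,\theta_m)$ we have $\tau_1<-2<\tau_2$. The spectrum is EH.
- On $(\theta_m,\theta_-)$ both lie on the same side of $-2$ as their common value at $\theta_-$. By Step 2, the spectrum is EE for $e<e_*$ and HH$^-$ for $e>e_*$.

Also $\theta_m=\theta_-$ exactly when that common value is $-2$, that is, when $e=e_*$. At this point Lemma 9 gives a single Jordan block.

On the EE intervals the four multipliers are distinct, so (1.1) is linearly stable. At $\theta_s$ and $\theta_m$, the multiplier $-1$ has even algebraic multiplicity and geometric multiplicity one. At $\theta_-$, the monodromy is not diagonalizable by Theorem 1(b). At every other $\theta$ some multiplier lies off the unit circle. This proves Theorem 4. ∎

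**The rest of the convex family.** Let $j=3/5$ and $1<\theta\le5/4$, so that $-1/4\le y<0$. Corollary 5 applies, and its proof shows that $D_\theta\in\Omega$ and $\chi>-1$. Formulas (6.1) and (6.2) remain valid. So does the bound on $Q$ for $j\ge0$, since now $0<\ell\le4/9$ and $-1/5<r<0$.

Hence $\partial_\theta\chi<0$ on this interval, while $\chi>1$ at $\theta=1$ for $0<e<1$. The spectrum is therefore HH$^+$ from $\theta=1$ up to the unique solution of $\chi=1$, if the interval contains one, and CS beyond it.
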